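\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wid}{\operatorname{wd}}

\begin{document}

\title{Widths of automatic partial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a language $L$ is partially ordered by a relation which a finite automaton
can recognise, how fast can the width of its set of words of length $n$ grow?
For the lexicographic order, Mestel proved that the growth is either polynomial
or exponential whenever $L$ is regular or context-free. We show that this
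dichotomy holds for \emph{every} automatic partial order on every context-free
language. The result depends on transitivity and is special to antichains: the
longest chains of an automatic partial order can have size
$\Theta(2^{\sqrt n})$. For regular languages we obtain a trichotomy: the width
is bounded, or at least linear and at most polynomial, or exponential. We give a
polynomial-time algorithm to tell which case holds when the language is given by
an NFA and the order by a DFA; when the order is given by an NFA the problem is
PSPACE-complete. In particular, it is decidable whether an automatic partial
order has finite width. In contrast with the lexicographic case, the order of
polynomial growth need not be an integer. Finally, we extend the dichotomy to
multiple context-free languages and to orders on the labellings of a tree.
\end{abstract}

\section{Introduction}

The \emph{width} of a partial order is the largest size of an antichain in it.
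For a finite order it is also the least number of chains in a
cover~\cite{dilworth}, and estimating it for natural families of orders has been
a basic concern of extremal combinatorics since Sperner's
theorem~\cite{sperner}. Many such families are described by finite automata. For
instance, the subsets of an $n$-element set are the binary words of length $n$,
and an automaton reading two words in parallel can test inclusion. Relations
recognised in this way are called \emph{automatic}~\cite{kn}.

In this work we ask how the width of $L_{=n}$, the set of words of length $n$ in
a language $L$, can grow under an automatic order. For the discrete order this
is the classical question of language growth, and the growth of a context-free
language is either polynomial or exponential~\cite{trofimov,incitti,bg}.
Mestel~\cite{mestel} extended this dichotomy to the lexicographic order induced
by a partially ordered alphabet, and gave a polynomial-time algorithm to
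distinguish the two cases for regular languages. He used it to prove that
information flow through a deterministic finite-state system is either
logarithmic or linear~\cite{flow}.

His arguments rest on the fact that two words are compared at the first place
where they differ. A general automatic order may consult the first difference
and the last, propagate carries, count modulo a constant, and behave differently
in different parts of a word. We show that the dichotomy nevertheless holds for
all of these orders, and that for regular languages it remains efficiently
decidable.

Earlier work on automatic structures has dealt with \emph{infinite} antichains.
Their existence is decidable~\cite{rubin}, and indeed the existence of an
infinite clique in any automatic graph can be decided in nondeterministic
logarithmic space~\cite{barcelo,bglz}. This does not determine the width. If
binary words are ordered by length alone, then every antichain is finite but the
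width grows exponentially. Nor is our dichotomy a fact about automatic graphs in
general, since we will see that it is false for them.

Transitivity enters the proof as follows. Suppose that we can pass from $x$ to
$y$ in several steps, all of which look the same to the automaton. If $x$ and
$y$ are incomparable, then each step must also be an incomparable pair. This
lets us exchange the incomparable pairs we are given for more convenient ones.
We show that super-polynomial antichains supply pairs which can be exchanged for
ones whose differences are confined to a few loops of the grammar, and that each
of these loops can be made to carry arbitrarily many independent bits.

In Section~\ref{sec:types} we give definitions and prove the exchange lemmas.
In Section~\ref{sec:cf} we prove the dichotomy for context-free languages
(Theorem~\ref{thm:main}). In Section~\ref{sec:reg} we show that for regular
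languages there is a second gap, between bounded and linear growth, and give the
algorithm (Theorem~\ref{thm:reg}). In Section~\ref{sec:precise} we exhibit an
order whose width is $\Theta(n^{3/2})$. Section~\ref{sec:ext} treats multiple
context-free languages and trees, and Section~\ref{sec:open} lists open
problems.

\section{Automatic orders, types and antichains}\label{sec:types}

Let $\Sigma$ be a finite alphabet. We identify a pair $(x,y)$ of words with the
word of pairs of letters obtained by reading them in parallel. If their lengths
differ, the shorter is first extended on the right with a fresh letter
$\diamond$.

\begin{definition}
A relation $\preceq$ on $\Sigma^*$ is \emph{automatic} if
$\{(x,y)\mid x\preceq y\}$ is a regular language. It is an \emph{automatic order
on $L$} if in addition its restriction to $L$ is reflexive and transitive. Words
$x,y$ are \emph{incomparable} if neither $x\preceq y$ nor $y\preceq x$, and an
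\emph{antichain} is a set of pairwise incomparable words.

We write $\wid(n)$ for the largest size of an antichain in $L_{=n}$. The
antichain growth is \emph{polynomial} if $\wid(n)=O(n^K)$ for some $K$, and
\emph{exponential} if for some $\epsilon>0$ we have $\wid(n)\geq2^{\epsilon n}$
infinitely often.
\end{definition}

We do not need antisymmetry. Note that by reflexivity, incomparable words of $L$
are distinct. Until Corollary~\ref{cor:upto} we compare only words of equal
length.

The following example shows why pumping arguments alone cannot give a dichotomy.

\begin{proposition}\label{prop:chains}
There is an automatic partial order on a regular language $L$ such that the
longest chain in $L_{=n}$ has size $\Theta(2^{\sqrt n})$.
\end{proposition}
\begin{proof}
Let $L=((a+b)(0+1)^+)^+$. A word of $L$ is a sequence of blocks, each consisting
of a \emph{head} in $\{a,b\}$ and a binary \emph{body}. For words of equal
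length, put $x\prec y$ if their heads are in the same positions, the sequence of
heads of $x$ is lexicographically smaller than that of $y$, and each body of $x$
is lexicographically smaller than the corresponding body of $y$. This is an
automatic strict partial order.

The words of a chain all have the same block structure. If there are $m$ blocks
and the shortest body has length $\ell$, then $m\ell\leq n$, and the chain has
size at most $2^{\min(m,\ell)}\leq 2^{\sqrt n}$. Conversely, let
$m=\lfloor\sqrt n\rfloor-1$. For each $t<2^m$ form the word with $m$ blocks in
which the sequence of heads and each of the bodies spell $t$ in $m$ binary
digits, and append zeros to reach length $n$. These words form a chain.
\end{proof}

The chains here are the independent sets of the automatic relation `equal or
incomparable'. So the dichotomy fails for automatic relations which are not
transitive.

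\subsection{Types}

Fix a context-free grammar for $L$ with start symbol $S$, and an automatic order
$\preceq$ on $L$. Fix also a morphism $h$ from $(\Sigma\times\Sigma)^*$ to a
finite monoid such that $h(x,y)$ determines whether $x\preceq y$, and also
determines $h(y,x)$, $h(x,x)$ and $h(y,y)$. If $h_0$ is any morphism to a finite
monoid recognising $\preceq$, we may take
\[h(x,y)=\bigl(h_0(x,y),h_0(y,x),h_0(x,x),h_0(y,y)\bigr).\]

We label the nodes of derivation trees by productions, a node having one child
for each occurrence of a nonterminal on the right-hand side. A \emph{phrase} of
sort $A$ is a derivation tree starting from $A$; it yields a word. A
\emph{context} of sort $(A,B)$ is a phrase of sort $A$ from which one subtree,
of sort $B$, has been removed to leave a hole; it yields the two words to the
left and right of the hole. Phrases and contexts are both called \emph{pieces}.
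We write $pq$ for the result of putting a piece $q$ into the hole of a context
$p$.

\begin{definition}
The \emph{shape} of a piece consists of its sort and the lengths of the one or
two words it yields. If $p,p'$ have the same shape, their \emph{type}
$\tau(p,p')$ consists of their sort and the values of $h$ on the one or two
pairs of corresponding words. We write $d(p)=\tau(p,p)$, and call types of this
form \emph{diagonal}.
\end{definition}

There are finitely many types. The type of $(pq,p'q')$ is determined by
$\tau(p,p')$ and $\tau(q,q')$, and we write it as their product. More generally,
if two pieces are assembled in the same way from the same productions and from
parts of matching shapes, then their type is determined by the types of the
parts. The type $\sigma=\tau(p,p')$ determines $d(p)$, $d(p')$ and the
\emph{reversed} type $\bar\sigma=\tau(p',p)$. A type of sort $S$ is
\emph{increasing} if pairs $(x,y)$ of that type have $x\preceq y$,
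\emph{decreasing} if they have $y\preceq x$, and \emph{incomparable} if it is
neither.

\begin{definition}
A sequence $p_1,\ldots,p_N$ of pieces of one shape is \emph{homogeneous of type
$\sigma$} if $\tau(p_i,p_j)=\sigma$ for all $i<j$. A type is \emph{stable} if
there are arbitrarily long homogeneous sequences of that type.
\end{definition}

Since there are finitely many types, we may fix $N_0\geq3$ such that the type of
any homogeneous sequence of length $N_0$ is stable. All terms of a homogeneous
sequence of type $\sigma$ and length at least three have the same diagonal type,
which we denote by $d(\sigma)$. Diagonal types are stable, as are reversals of
stable types. By working term by term with homogeneous sequences, we see that
anything assembled from productions and stable types is stable, and that $d$
commutes with such assembly.

An \emph{expression} is an arrangement of productions and stable types which fit
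together to form a phrase of sort $S$. Its \emph{value} is the resulting stable
type. If a context type $\sigma$ occurs in an expression, then the value can be
written as $\lambda\sigma\rho$, where $\lambda$ and $\rho$ are the stable types
of the parts above and below that occurrence. We always assume that the sorts in
a product match.

\begin{lemma}[Transitivity]\label{lem:trans}
Let $\lambda,\rho$ be stable types and let $p_1,p_2,p_3$ be contexts of one
shape. If $\lambda\tau(p_1,p_2)\rho$ and $\lambda\tau(p_2,p_3)\rho$ are both
increasing, then so is $\lambda\tau(p_1,p_3)\rho$. The same holds for decreasing
types.
\end{lemma}
\begin{proof}
Take homogeneous sequences $l_1,l_2,l_3$ of type $\lambda$ and $r_1,r_2,r_3$ of
type $\rho$. Apply transitivity of $\preceq$ to the three words of $L$ yielded
by the phrases $l_ip_ir_i$.
\end{proof}

Our first exchange inserts a stretch on which the two words agree.

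\begin{lemma}[Insertion]\label{lem:ins}
Let $\lambda,\alpha,\rho$ be stable types with $\alpha^2=\alpha$, and let
$\delta=d(\alpha)$. If $\lambda\alpha\rho$ is incomparable, then so is
$\lambda\alpha\delta\alpha\rho$.
\end{lemma}
\begin{proof}
Take a homogeneous sequence $a_1,a_2,a_3$ of type $\alpha$, and put
\[p_1=a_1a_1a_1a_1,\qquad p_2=a_2a_1a_2a_2,\qquad p_3=a_3a_3a_2a_3.\]
Then $\tau(p_1,p_2)=\tau(p_2,p_3)=\alpha\delta\alpha$ and
$\tau(p_1,p_3)=\alpha$. By Lemma~\ref{lem:trans}, if
$\lambda\alpha\delta\alpha\rho$ were increasing or decreasing then
$\lambda\alpha\rho$ would be too.
\end{proof}

\subsection{Padded types}

\begin{definition}
A stable context type $u$ of sort $(A,A)$ is \emph{padded} if $\delta=d(u)$ is
idempotent and $u=\delta u\delta$. For a word $W\in\{+,-\}^*$, let $u^W$ be the
product obtained by substituting $u$ for $+$ and $\bar u$ for $-$. For the empty
word we put $u^W=\delta$.
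\end{definition}

The types $u^W$ are again padded, with the same diagonal $\delta$. Our second
exchange replaces $u$ by any one of a large family of these types. It rests on
an elementary observation about signs.

The \emph{sign word} of an integer vector is the sequence of signs of its
non-zero entries. Call a set $C\subseteq\{+,-\}^*$ \emph{additive} if, whenever
$\xi,\eta\in\ZZ^k$ have sign words in $C$, so does $\xi+\eta$. Writing $\bar s$
for the opposite of a sign $s$, let
\[\WW(s,t)=s\,\bar s\,\{+,-\}^*\,\bar t\,t.\]

\begin{lemma}\label{lem:signs}
Let $C$ be additive.
\begin{enumerate}[(i)]
\item If $C$ contains two of the words ${+}{+}$, ${+}{-}$, ${-}{+}$, then it
contains $+$.
\item If $C$ contains a word of $\WW(s,t)$, then it contains $st$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we have $(1,1)+(1,-1)=(2,0)$, $(1,1)+(-1,1)=(0,2)$ and
$(2,-1)+(-1,1)=(1,0)$.

For (ii), let $W\in C\cap\WW(s,t)$ have length $\ell$. Consider vectors
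$\xi_1,\ldots,\xi_\ell\in\ZZ^{2\ell-1}$, where $\xi_j$ has sign word $W$ and is
supported on the coordinates $j,\ldots,j+\ell-1$. At a coordinate $i$ with
$2\leq i\leq\ell$, the vectors $\xi_i$ and $\xi_{i-1}$ have signs $s$ and
$\bar s$. At a coordinate $i$ with $\ell\leq i\leq2\ell-2$, the vectors
$\xi_{i-\ell+1}$ and $\xi_{i-\ell+2}$ have signs $t$ and $\bar t$. Thus both
signs occur at every coordinate other than the first and last. The absolute
values of the entries are ours to choose, so we can make $\sum_j\xi_j$ vanish at
all these coordinates. Its first entry has sign $s$ and its last has sign $t$.
\end{proof}

\begin{lemma}\label{lem:replace}
Let $u_1,\ldots,u_r$ be occurrences of padded types in an expression with
incomparable value. Then there are signs $s_j,t_j$ such that, for every choice
of words $W_j\in\WW(s_j,t_j)$, the value remains incomparable when each $u_j$ is
replaced by $u_j^{W_j}$.
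\end{lemma}
\begin{proof}
Let $\lambda,\rho$ be stable and $u$ padded. Let $C$ be the set of $W$ such that
$\lambda u^W\rho$ is increasing, and $C'$ the set of $W$ such that it is
decreasing. We claim that both sets are additive. Given $\xi,\eta\in\ZZ^k$, take
a homogeneous sequence $(p_i)$ of type $u$, indexed by a sufficiently long
interval of integers around $0$. Write $p(\zeta)=p_{\zeta_1}\cdots p_{\zeta_k}$.
Then $\tau(p(\zeta),p(\zeta'))=u^W$, where $W$ is the sign word of
$\zeta'-\zeta$, because the factors $d(u)$ contributed by zero entries are
absorbed. The claim follows from Lemma~\ref{lem:trans} applied to $p(0)$,
$p(\xi)$ and $p(\xi+\eta)$.

If $\lambda u\rho$ is incomparable, then by Lemma~\ref{lem:signs}(i) each of $C$
and $C'$ contains at most one of ${+}{+}$, ${+}{-}$, ${-}{+}$. So one of these
three words lies in neither set. Applying this to $u_1,\ldots,u_r$ in turn, we
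replace each $u_j$ by some $u_j^{s_jt_j}$ and keep the value incomparable.

Now let any $W_j\in\WW(s_j,t_j)$ be given. By Lemma~\ref{lem:signs}(ii), we can
replace $u_j^{s_jt_j}$ by $u_j^{W_j}$ for each $j$ in turn and again keep the
value incomparable. At every step of both rounds, the surrounding types
$\lambda$ and $\rho$ are stable.
\end{proof}

\begin{lemma}\label{lem:exp}
Suppose that some expression, all of whose types are diagonal or padded, has
incomparable value. Then there are constants $c_0,c_1$ such that
$\wid(c_0+c_1k)\geq2^k$ for all $k\geq1$.
\end{lemma}
\begin{proof}
Let $u_1,\ldots,u_r$ be the occurrences of padded types, and take $s_j,t_j$ from
Lemma~\ref{lem:replace}. For each $j$ choose contexts $p_j,p_j'$ with
$\tau(p_j,p_j')=u_j$ and $d(p_j)=d(p_j')=d(u_j)$. Define
\[p_j[0,+]=p_j[1,-]=p_j,\qquad p_j[1,+]=p_j[0,-]=p_j'.\]
For $z\in\{0,1\}^k$, form a word $x(z)\in L$ from the expression as follows.
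Replace each occurrence of $u_j$ listed above by the context
\[\Bigl(\prod_{i=1}^{k}p_j[z_i,s_j]\,p_j[z_i,\bar s_j]\Bigr)
  \Bigl(\prod_{i=k}^{1}p_j[z_i,\bar t_j]\,p_j[z_i,t_j]\Bigr),\]
where the second product is taken in decreasing order of $i$. Replace each
remaining type by a fixed piece of that diagonal type. The words $x(z)$ have a
common length, of the form $c_0+c_1k$.

Suppose that $z\neq z'$, and that at their first difference $z_i=0$ and
$z_i'=1$. The two contexts substituted for $u_j$ then have type $u_j^{W_j}$,
where $W_j$ begins with $s_j\bar s_j$ and ends with $\bar t_jt_j$. So $x(z)$ and
$x(z')$ are incomparable, and in particular distinct.
\end{proof}

\section{Context-free languages}\label{sec:cf}

In~\cite{mestel}, polynomial antichain growth is characterised by certain sets
of loops in the grammar being chains. For a general order no loop can be
considered in isolation. Instead we cut each derivation tree into boundedly many
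pieces, so that the words of length $n$ fall into polynomially many classes. We
then show that arbitrarily large antichains within single classes give an
expression as in Lemma~\ref{lem:exp}.

The cutting is in the spirit of Simon's factorisation forests~\cite{simon},
although we need only Ramsey's theorem. Idempotents and transitivity were
combined in a different way by Boja\'nczyk, Kiefer and Lhote~\cite{bkl}, to
analyse definable linear orders on tuples of positions.

Let $T$ be a derivation tree of sort $S$. Write $[v]$ for the phrase rooted at a
node $v$. If $w$ is a node of $[v]$, write $[v,w]$ for the context obtained by
removing $[w]$ from $[v]$; its \emph{spine} is the path from $v$ to $w$. A
\emph{piece of $T$} is a phrase $[v]$ or a context $[v,w]$ with $v\neq w$,
regarded as a set of nodes. Note that $w\notin[v,w]$.

\begin{definition}\label{def:marks}
The \emph{marks} of a context $[v,w]$ are the following nodes, whenever they
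exist and differ from $w$: the parent of $w$; and for each diagonal type
$\delta$, the last node $g$ of the spine with $d[v,g]=\delta$ and the first node
$g$ of the spine with $d[g,w]=\delta$.

For a phrase $[v]$ and diagonal types $\delta,\omega$, let
\[V(\delta,\omega)=\{g\in[v]\mid d[v,g]=\delta\text{ and }d[g]=\omega\}.\]
The \emph{marks} of $[v]$ are $v$ itself, the lowest node of each non-empty set
$V(\delta,\omega)$ which lies on a single branch, and all lowest common
ancestors of these nodes.
\end{definition}

The number of marks of a piece is bounded by a constant. Deleting them leaves
boundedly many connected components, each of which is a piece of $T$. For a
context this holds because the marks lie on the spine, and for a phrase because
they are closed under lowest common ancestors.

By Ramsey's theorem, fix $R$ such that every colouring of the pairs from an
$R$-element set by pairs of context types has a monochromatic triangle. Let
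$H=R^2$.

\begin{definition}
A \emph{dissection} of $T$ is a finite rooted tree of depth at most $H$ whose
vertices are pieces of $T$, with root $T$ and with some leaves declared
\emph{closed}, such that:
\begin{enumerate}[(i)]
\item the children of a vertex $P$ are disjoint subsets of $P$, and if $P$ and
one of its children are both contexts then the spine of the child is part of the
spine of $P$;
\item a child of $P$ which is not closed contains no mark of $P$.
\end{enumerate}
Vertices of depth $H$ which are not closed are \emph{open} leaves. A node of $T$
is \emph{exposed} if it lies in no open or closed leaf. A \emph{labelling}
assigns to each open or closed leaf $P$ a stable type with diagonal $d(P)$.
\end{definition}

A labelling, together with the productions at the exposed nodes, forms an
expression, and we speak of its value. More generally, it gives a stable type to
every piece which is a union of exposed nodes and labelled leaves. The diagonal
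of this type is the diagonal type of that piece in $T$.

The next lemma is the heart of the proof. It says that open leaves, whose labels
are arbitrary stable types, can be eliminated.

\begin{lemma}\label{lem:close}
Suppose that a labelling of a dissection has incomparable value. Then there is
an expression with incomparable value in which every type is diagonal, padded,
or the label of a closed leaf.
\end{lemma}
\begin{proof}
Consider an open leaf. We will find a vertex $P$ on the branch leading to it,
and a product of a padded type and a diagonal type, such that this product has
diagonal $d(P)$ and can be substituted for the type of $P$ while keeping the
value incomparable. We then delete the descendants of $P$, declare $P$ closed,
and give it the new label. This reduces the number of open leaves, so the lemma
follows by induction.

The branch begins with a phrase and has $R^2+1$ vertices, none of them closed.
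So it contains either $R$ consecutive contexts or $R$ phrases.

\medskip\noindent\emph{Case 1: there are $R$ consecutive contexts.}
Call them $P_i=[v_i,w_i]$, with $P_1\supseteq\cdots\supseteq P_R$. For $i<j$,
the contexts $[v_i,v_j]$ and $[w_j,w_i]$ are unions of exposed nodes and
labelled leaves. Colour $\{i,j\}$ by their types, and let $i<j<k$ be a
monochromatic triangle of colour $(\alpha,\alpha')$. Then $\alpha$ and $\alpha'$
are idempotent, and the type $m$ of $P_j$ satisfies $\alpha m=m=m\alpha'$. Put
$\delta=d(\alpha)$, $\delta'=d(\alpha')$ and $\mu=d(m)$. Then $\delta,\delta'$
are idempotent and $\delta\mu=\mu=\mu\delta'$.

The value of the labelling has the form $\lambda\alpha m\alpha'\rho$ with
$\lambda,\rho$ stable. By two applications of Lemma~\ref{lem:ins}, the type
\[\lambda(\alpha\delta\alpha)m(\alpha'\delta'\alpha')\rho
=\lambda\alpha(\delta m\delta')\alpha'\rho\]
is incomparable. So we may replace the type of $P_j$ by $\delta m\delta'$, whose
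diagonal is still $\mu$. It remains to factorise this type.

Let $g$ be the last node on the spine of $P_i$ with $d[v_i,g]=\delta$. It is at
or below $v_j$. It is either $w_i$ or a mark of $P_i$, so it is not in
$P_{i+1}$. Hence it is at or below $w_{i+1}$, and so at or below $w_j$. With
$c=d[w_j,g]$ we obtain
\[\delta=\delta\mu c=\mu c.\]
Next let $g'$ be the first node on the spine of $P_i$ with $d[g',w_i]=\delta'$.
It is at or above $w_k$. Moreover $w_k$ is strictly above $w_j$, because the
parent of $w_j$ is a mark of $P_j$. So $g'$ is strictly above $w_{i+1}$. Being a
mark of $P_i$, it is not in $P_{i+1}$, and so it is above $v_{i+1}$ and hence
above $v_j$. With $c'=d[g',v_j]$ we obtain
\[\delta'=c'\mu\delta'=c'\mu.\]
It follows that $\delta'c\mu=c'\mu c\mu=c'\delta\mu=c'\mu=\delta'$, and
therefore
\[\delta m\delta'=(\delta m\delta'c\delta)\,\mu.\]
The type in brackets is stable, and its diagonal is
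$\delta\mu\delta'c\delta=\mu c\delta=\delta$. So it is padded, as required.

\medskip\noindent\emph{Case 2: there are $R$ phrases.}
Call them $[v_1]\supseteq\cdots\supseteq[v_R]$. Colour $\{i,j\}$, for $i<j$, by
the type of $[v_i,v_j]$, and let $i<j<k$ be a monochromatic triangle of colour
$\alpha$. Then $\alpha$ is idempotent and the type $m$ of $[v_j]$ satisfies
$\alpha m=m$. Put $\delta=d(\alpha)$ and $\omega=d(m)$, so that
$\delta\omega=\omega$. The value has the form $\lambda\alpha m$, so by
Lemma~\ref{lem:ins} we may replace the type of $[v_j]$ by
$\delta\alpha m=\delta m$. Its diagonal is still $\omega$.

Consider the set $V(\delta,\omega)$ for the phrase $[v_i]$. It contains $v_j$.
If it lay on a single branch, its lowest node would be a mark of $[v_i]$
belonging to $[v_j]$, contradicting condition (ii) for a dissection. So it
contains two nodes $g,g'$, neither an ancestor of the other.

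Take the context $[v_i,g']$ of $T$, substitute the stable type $m$ for its
subtree $[g]$, and keep all its other nodes as they are in $T$. Since
$d(m)=\omega=d[g]$, the result is a stable context type $u$ with
$d(u)=d[v_i,g']=\delta$. Moreover $u\omega=\delta m$, since both sides are the
type obtained from $[v_i]$ by substituting $m$ for $[g]$ alone. Hence
\[\delta m=\delta\delta m=\delta u\omega=(\delta u\delta)\,\omega,\]
and $\delta u\delta$ is padded.
\end{proof}

\begin{lemma}\label{lem:poly}
If the antichain growth of $L$ is not polynomial, then some expression, all of
whose types are diagonal or padded, has incomparable value.
\end{lemma}
\begin{proof}
Choose a derivation tree for each word of $L$. Dissect it by taking the children
of each vertex of depth less than $H$ to be the components left after deleting
its marks, with no leaves closed. The numbers of exposed nodes and of open
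leaves are bounded by a constant. Let the \emph{skeleton} of the word record the
productions at the exposed nodes, the shapes of the open leaves, and the way in
which these are attached to one another. A piece of a word of length $n$ has
$O(n^2)$ possible shapes. So the words of $L_{=n}$ have $O(n^K)$ skeletons, for
some constant $K$.

If $\wid(n)$ is not $O(n^K)$, there are therefore arbitrarily large antichains
whose words share a skeleton. By Ramsey's theorem, one of them contains a
sequence $x_1,\ldots,x_{N_0}$ which is homogeneous on each open leaf. The
resulting types are stable, and form a labelling of the dissection for $x_1$.
Its value is the type of $(x_1,x_2)$, which is incomparable. Now apply
Lemma~\ref{lem:close}.
\end{proof}

Lemmas~\ref{lem:exp} and~\ref{lem:poly} together prove our main theorem.

\begin{theorem}\label{thm:main}
Let $\preceq$ be an automatic order on a context-free language $L$. Then the
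antichain growth of $L$ is either polynomial or exponential. In the second case
there are constants $c_0,c_1$ such that $\wid(c_0+c_1k)\geq2^k$ for all
$k\geq1$.
\end{theorem}

Which case holds is undecidable, since this is already so for the lexicographic
order~\cite{mestel}.

\section{Regular languages}\label{sec:reg}

For regular languages, polynomial growth can be recognised in polynomial time
under the discrete order~\cite{gkrs} and under the lexicographic
order~\cite{mestel}. We now show that this is true for every automatic order,
and that bounded width can be recognised as well. Each property is characterised
by the absence of a pattern in an automaton for incomparability. The pattern for
unbounded width is a finite version of the combs used to find infinite cliques
in~\cite{kl,bglz}.

Let $L$ be regular, and let $\NN$ be an NFA over $\Sigma\times\Sigma$, with
state set $Q$, which accepts exactly the incomparable pairs of words of $L$ of
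equal length. Call a transition \emph{diagonal} if its label has the form
$(a,a)$.

\begin{definition}
A \emph{switch} from $q$ to $q''$ consists of a state $q'$ and words $u,v$ of
equal length such that $(u,u)$ and $(v,v)$ both label loops at each of
$q,q',q''$, and
\[q\xrightarrow{(u,v)}q'\xrightarrow{(u,v)}q'\xrightarrow{(u,v)}q''.\]
A \emph{comb} from $q$ to $q''$ consists of a state $q'$ and words $a,b,c$ of
equal length such that
\[q\xrightarrow{(a,a)}q\xrightarrow{(c,a)}q'\xrightarrow{(b,a)}q'
\xrightarrow{(b,c)}q''\xrightarrow{(b,b)}q''.\]
A \emph{reversed comb} is the same with the two components of every pair
exchanged.

A \emph{switch path} is a sequence of diagonal transitions and switches leading
from an initial state to an accepting state. A \emph{comb path} is such a
sequence of diagonal transitions, combs and reversed combs.
\end{definition}

Every switch gives a comb, on taking $a=vv$, $b=uu$ and $c=vu$.

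In the next four lemmas we may assume that $L=\Sigma^*$. Indeed, redefine
$x\preceq y$ to be true whenever $y\notin L$, and false whenever $x\notin L$ and
$y\in L$. This gives an automatic order on $\Sigma^*$ with the same incomparable
pairs. We use the grammar with productions $S\to\epsilon$ and $S\to aS$ for
$a\in\Sigma$. Contexts are then just words, and their types are values of $h$.

We choose $h$ so that $h(x,y)$ also determines the pairs of states between which
$(x,y)$ labels a path, and write $q\xrightarrow{\sigma}r$ accordingly. Fix
$\pi\geq2$ such that $\sigma^\pi$ is idempotent for every value $\sigma$ of $h$.
By writing an idempotent $\sigma$ as a high power of itself and finding a
repeated state, we see that
\begin{equation}\label{eq:loop}
\sigma^2=\sigma\text{ and }q\xrightarrow{\sigma}r\quad\Longrightarrow\quad
q\xrightarrow{\sigma}q'\xrightarrow{\sigma}q'\xrightarrow{\sigma}r
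\text{ for some }q'.
\end{equation}

\begin{lemma}\label{lem:idem}
If $e$ is padded and idempotent and $r\xrightarrow{e}r'$, then $r'$ can be
reached from $r$ by diagonal transitions and a switch.
\end{lemma}
\begin{proof}
Let $\delta=d(e)$, and choose $u,v$ with $h(u,v)=e$ and $h(u,u)=h(v,v)=\delta$.
Write $e=\delta e\delta\cdots e\delta$ with $|Q|+3$ factors $\delta$, and apply
\eqref{eq:loop} to each of them. We obtain states $q_0,\ldots,q_{|Q|+2}$, each
with a $\delta$-loop, such that $r\xrightarrow{\delta}q_0$,
$q_{|Q|+2}\xrightarrow{\delta}r'$, and $q_i\xrightarrow{e}q_j$ for $i<j$. Two of
$q_1,\ldots,q_{|Q|+1}$ coincide. Taking this state as $q'$ gives a switch from
$q_0$ to $q_{|Q|+2}$.
\end{proof}

\begin{lemma}\label{lem:switch}
The antichain growth is exponential if and only if $\NN$ has a switch path.
\end{lemma}
\begin{proof}
If the growth is exponential, then Lemma~\ref{lem:poly} gives an incomparable
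product of diagonal and padded types. By Lemma~\ref{lem:replace} with
$W_j=(s_j\bar s_j\bar t_jt_j)^\pi$, we may assume that the padded types are
idempotent. Take an accepting run of $\NN$ on this product and apply
Lemma~\ref{lem:idem} to each padded factor. The result is a switch path.

Conversely, consider a switch from $q$ to $q''$ with words $u,v$. Let $D$ be the
finite semigroup generated by $h(u,u)$ and $h(v,v)$. Choose $z\in\{u,v\}^+$ such
that $\delta=h(z,z)$ is an idempotent in the minimal ideal of $D$. Then
$\delta D\delta$ is a group with identity $\delta$. So the words $p=(zuz)^\pi$
and $p'=(zvz)^\pi$ satisfy $h(p,p)=h(p',p')=\delta$. The type $e=h(p,p')$ is
idempotent and satisfies $e=\delta e\delta$. It is stable, because the sequence
$(p')^ip^{N-i}$, for $0\leq i\leq N$, is homogeneous of type $e$. Hence $e$ is
padded. Also $q\xrightarrow{e}q''$, since $\pi\geq2$.

A switch path therefore gives a product of diagonal and padded types which is
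accepted by $\NN$, and so is incomparable. Lemma~\ref{lem:exp} applies.
\end{proof}

For unbounded width we can no longer fix the positions of the marks by counting,
since the antichains may be small compared with $n$. The next lemma encloses a
mark whose position varies in an interval that behaves like a comb.

\begin{lemma}\label{lem:zone}
For every $N\geq N_0$ there is an $N'$ with the following property. Let
$x_1,\ldots,x_{N'}\in\Sigma^n$, and let $g_1<\cdots<g_{N'}$ be positions in an
interval $I$. Then there are consecutive subintervals $Y,Z,Y'$ of $I$, and $N$
indices $i$ with $g_i\in Z$, such that the corresponding words are homogeneous
on $Y,Z,Y'$, with types $\alpha,m,\alpha'$ satisfying:
\begin{enumerate}[(i)]
\item $\alpha$ and $\alpha'$ are idempotent, and $m=\alpha m\alpha'$;
\item there are words $a,b,c$ of equal length such that $h(a,a)=d(\alpha)$,
$h(b,b)=d(\alpha')$, the type $\gamma=h(b,a)$ is idempotent, and
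$m=h(c,a)\,\gamma\,h(b,c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For distinct indices $i<j$ and $k<l$, consider the type of $(x_i,x_j)$ on the
interval $[g_k,g_l)$. By Ramsey's theorem for four-element sets, we may pass to
a subsequence, renumbered $1,\ldots,M$ with $M=N+4\geq7$, on which this type
depends only on the relative order of the four indices. Name the six types as
follows:
\[\begin{array}{lll}
\alpha:\ k<l<i<j,\qquad&\beta:\ k<i<l<j,\qquad&m:\ k<i<j<l,\\
\gamma:\ i<k<l<j,&\beta':\ i<k<j<l,&\alpha':\ i<j<k<l.
\end{array}\]
Cutting intervals at one or two further indices shows that
$\alpha,\gamma,\alpha'$ are idempotent and that
$m=\alpha m\alpha'=\beta\gamma\beta'$.

Take $Y=[g_1,g_2)$, $Z=[g_2,g_{M-1})$ and $Y'=[g_{M-1},g_M)$, with the indices
$3,\ldots,M-2$. Let $b,c,a$ be the factors of $x_1,x_4,x_7$ respectively on
$[g_3,g_5)$. Then $h(c,a)=\beta$, $h(b,a)=\gamma$ and $h(b,c)=\beta'$. On this
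interval $(x_6,x_7)$ has type $\alpha$ and $(x_1,x_2)$ has type $\alpha'$, so
$h(a,a)=d(\alpha)$ and $h(b,b)=d(\alpha')$.
\end{proof}

We call $Z$ a \emph{zone}, and $Y,Y'$ its \emph{flanks}.

\begin{lemma}\label{lem:comb}
The function $\wid$ is unbounded if and only if $\NN$ has a comb path. In that
case there are constants $c_0,c_1$ such that $\wid(c_0+c_1k)>k$ for all $k$.
\end{lemma}
\begin{proof}
Suppose that there is a comb path. For $0\leq i\leq k$, form a word $x_i$ by
following the path, writing $a^icb^{k-i}$ for each comb, $a^{k-i}cb^i$ for each
reversed comb, and the common letter for each diagonal transition. Then $\NN$
accepts $(x_i,x_j)$ whenever $i<j$. So these words form an antichain, and their
common length has the form $c_0+c_1k$.

Conversely, suppose that $\wid$ is unbounded. Take an antichain
$x_1,\ldots,x_N\in\Sigma^n$ with $N$ very large. We construct a dissection
common to many of these words. The construction has a bounded number of steps,
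and each passes to a subsequence whose length tends to infinity with $N$.

The derivation tree of each word is a path with nodes $0,\ldots,n$. We expose
the node $n$, so that all vertices other than the root are intervals of
positions. Let $P$ be a vertex already constructed, of depth less than $H$ and
not closed. Its marks depend on the word, and we list them, with repetitions if
necessary, as a bounded number of functions of the word. We treat these
functions in turn, maintaining a partition of $P$ into exposed positions, zones
and \emph{free} intervals. Initially all of $P$ is free, apart from the node
$n$.

For the next function $g$, pass to a subsequence on which $g$ lies in a single
part. If this part is not free, there is nothing to do. Otherwise pass to a
subsequence on which $g$ is constant or strictly monotone. If it is constant,
expose that position. If it is monotone, cut a zone out of the free interval by
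Lemma~\ref{lem:zone}, applied to the reversed sequence if $g$ is decreasing. In
both cases what is left of the interval on either side remains free; in
particular the flanks remain free. When all marks have been treated, make the
zones closed children of $P$, and the non-empty free intervals its other
children. The latter contain no mark of $P$ for any remaining word.

When the dissection is complete, pass to a subsequence of length $N_0$ which has
a constant letter at each exposed position, and which is homogeneous on every
interval whose ends are among the ends of the vertices and flanks. This gives a
labelling with incomparable value.

Now go through the zones in the order in which they were created. Consider a
zone with label $m$ and flank types $\alpha,\alpha'$, and put
$\delta=d(\alpha)$, $\delta'=d(\alpha')$. Its flanks are disjoint from all
earlier zones, whose labels are the only ones changed so far. So the current
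value is $\lambda\alpha m\alpha'\rho$ with $\lambda,\rho$ stable. Exactly as in
Case~1 of Lemma~\ref{lem:close}, two applications of Lemma~\ref{lem:ins} let us
replace $m$ by $\delta m\delta'$, which has the same diagonal. By
Lemma~\ref{lem:zone}(ii), the new label or its reversal has the form
\begin{equation}\label{eq:zone}
\delta\,h(c,a)\,\gamma\,h(b,c)\,\delta',
\end{equation}
where $\delta=h(a,a)$, $\gamma=h(b,a)$ and $\delta'=h(b,b)$ are idempotent.

Next apply Lemma~\ref{lem:close}, and then Lemma~\ref{lem:replace} as in the
proof of Lemma~\ref{lem:switch}. We obtain an incomparable product of diagonal
types, idempotent padded types, and types of the form~\eqref{eq:zone} or their
reversals. Take an accepting run of $\NN$ on it. By Lemma~\ref{lem:idem}, each
padded factor can be crossed using diagonal transitions and a switch, and a
switch gives a comb. For a factor of the form~\eqref{eq:zone}, apply
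\eqref{eq:loop} to $\delta$, $\gamma$ and $\delta'$ to obtain states $q,q',q''$.
These form a comb with the words $aaa$, $bbb$ and $acb$, and the rest of the
factor is crossed by diagonal transitions. A reversed factor gives a reversed
comb in the same way. So $\NN$ has a comb path.
\end{proof}

We can now state the full result for regular languages.

\begin{theorem}\label{thm:reg}
Let $\preceq$ be an automatic order on a regular language $L$. Then exactly one
of the following holds:
\begin{enumerate}[(i)]
\item $\wid$ is bounded;
\item $\wid$ is polynomially bounded, and is at least linear along an infinite
arithmetic progression;
\item $\wid$ is exponential along an infinite arithmetic progression.
\end{enumerate}
If $L$ is given by an NFA and $\preceq$ by a DFA, then the case which holds can
be determined in polynomial time. If both are given by NFAs, then deciding (i)
and deciding (iii) are each PSPACE-complete.
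\end{theorem}
\begin{proof}
The trichotomy follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:comb}.

If $\preceq$ is given by a DFA, we obtain $\NN$ as a product of four automata.
These test $x\in L$, $y\in L$, $x\not\preceq y$ and $y\not\preceq x$. To find a
switch between two states, guess $q'$ and then guess $u,v$ letter by letter
while running nine copies of $\NN$. For a comb, five copies suffice. So the
existence of a switch path or a comb path can be decided in nondeterministic
logarithmic space, and hence in polynomial time. By Lemmas~\ref{lem:switch}
and~\ref{lem:comb} this determines the case. If $\preceq$ is given by an NFA,
the same procedure applied to its subset automaton runs in polynomial space.

For hardness we reduce from universality of an NFA $\mathcal A$ over an alphabet
$\Gamma$, which is PSPACE-complete~\cite{ms}. Let $L=\Gamma^*\#\{0,1\}^*$, and
fix a linear order on the letters. For words of equal length, put $x\preceq y$
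if $x=y$, or if $x$ is lexicographically smaller than $y$ and one of the
following holds: they first differ at or before the $\#$ of $x$; or the prefix
of $x$ before $\#$ is accepted by $\mathcal A$. This relation has an NFA of
polynomial size. It orders $L_{=n}$ as a linear sum of the sets $z\#\{0,1\}^m$.
Such a set is a chain if $\mathcal A$ accepts $z$, and an antichain otherwise.
So (i) holds if $\mathcal A$ is universal, and (iii) holds if it is not.
\end{proof}

Our results also apply to antichains containing words of different lengths.

\begin{corollary}\label{cor:upto}
Let $\preceq$ be an automatic order on $L$. If $L$ is context-free, then the
width of $L_{\leq n}$ is either polynomially bounded or $2^{\Theta(n)}$. If $L$
is regular, then this width is either bounded or $\Omega(n)$, and whether
$(L,\preceq)$ has finite width is decidable within the bounds of
Theorem~\ref{thm:reg}.
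\end{corollary}
\begin{proof}
Order the words of each length in $L\diamond^*$ by ignoring the letters
$\diamond$. This is an automatic order, and its words of length $n$ form a copy
of $L_{\leq n}$. The width of $L_{\leq n}$ is non-decreasing, so lower bounds
along an arithmetic progression extend to all large $n$. Finally, the width of
$L$ is the supremum of the widths of the sets $L_{\leq n}$.
\end{proof}

\section{Precise growth rates}\label{sec:precise}

For the lexicographic order on a regular language, the order of polynomial
antichain growth is an integer~\cite{mestel}. By Theorem~\ref{thm:reg}, no
automatic order on a regular language has an order of growth strictly between
$0$ and $1$. Above $1$, however, fractional orders do occur. The upper bound in
the following example is an entropy argument in the style of Shearer's
inequality~\cite{shearer}.

\begin{proposition}
There is an automatic partial order on a regular language for which
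$\wid(n)=\Theta(n^{3/2})$.
\end{proposition}
\begin{proof}
Let $L$ consist of the words $s_1\#s_2\#s_3$, where each $s_i\in(ba^*)^+$ has
exactly one letter underlined. The \emph{frame} of a word is obtained by erasing
the underlining. Each $s_i$ is a sequence of blocks from $ba^*$. Say that its
underlined letter is letter number $O_i$ of block number $B_i$, and put
\[X=(B_1,B_2),\qquad Y=(O_1,B_3),\qquad Z=(O_2,O_3).\]
Words of equal length with different frames are ordered lexicographically by
their frames. For distinct words $x,y$ with the same frame, take the first of
$X,Y,Z$ on which they differ, and put $x\prec y$ if this pair for $x$ is at most
the pair for $y$ in both coordinates. This is a partial order. It is automatic:
block numbers in a common frame can be compared by an automaton, and the values
of $O_i$ are compared only when those of $B_i$ agree.

For the lower bound, take $m$ maximal with $3m^2+2\leq n$. Give each $s_i$
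exactly $m$ blocks of length $m$, and lengthen the final block to reach length
$n$. The $m^3$ words with $B_1+B_2=O_1+B_3=O_2+O_3=m+1$ and all six numbers at
most $m$ form an antichain.

For the upper bound, let $F\subseteq L_{=n}$ be a non-empty antichain. Its words
share a frame. Within $F$, each coordinate of $X$ determines the other. The same
is true of $Y$ once $X$ is fixed, and of $Z$ once $X$ and $Y$ are fixed. Choose
a word uniformly from $F$, write $\mathrm H$ for entropy, and put
$h_1=\mathrm H(X)$, $h_2=\mathrm H(Y\mid X)$ and $h_3=\mathrm H(Z\mid X,Y)$.
Then $\log|F|=h_1+h_2+h_3$, and
\[\mathrm H(B_1,O_1)=h_1+h_2,\qquad \mathrm H(B_2,O_2)\geq h_1+h_3,\qquad
\mathrm H(B_3,O_3)\geq h_2+h_3.\]
Each pair $(B_i,O_i)$ takes at most $n$ values. Adding the three relations gives
$2\log|F|\leq3\log n$.
\end{proof}

\section{Multiple context-free languages and trees}\label{sec:ext}

The proof of Theorem~\ref{thm:main} used only three facts about yields:
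\begin{enumerate}[(a)]
\item there are finitely many types, they respect the assembly of pieces, and
they determine reversals, diagonals and comparisons;
\item the pieces arising from an antichain of objects of size $n$ have
polynomially many shapes;
\item sizes add when pieces are assembled.
\end{enumerate}
It therefore applies in other settings. For the discrete order, growth in the
second setting below is studied by Gallot, Lhote and Nguy\~{\^e}n~\cite{gln}.

\begin{theorem}
The conclusion of Theorem~\ref{thm:main} holds in each of the following
settings.
\begin{enumerate}[(i)]
\item $L$ is a multiple context-free language and $\preceq$ is an automatic
order on $L$.
\item $L$ is a regular language of ranked trees, $\preceq$ is a reflexive and
transitive relation on $L$ recognised by a tree automaton reading two trees with
the same domain, and $\wid(n)$ is the largest size of an antichain of trees with
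a common domain of $n$ nodes.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) In a multiple context-free grammar, each nonterminal generates tuples of
words. A production builds its tuple by concatenating terminals and components
of the tuples of its children, and we may assume that each component is used
exactly once~\cite{seki}. A phrase then yields a tuple of words. A context
yields a tuple of words which also contain, once each, variables for the
components of the hole. Let the shape of a piece record its sort, the
arrangement of the variables, and the lengths of the terminal factors into which
they divide the tuple. Let a type record the sort, the arrangement, and the
value of $h$ on each pair of corresponding factors. The number of factors is
bounded, so (a)--(c) hold.

(ii) Take a regular tree grammar for $L$ with one symbol per production, and a
deterministic bottom-up automaton for $\preceq$. Let the shape of a piece record
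its sort and its domain, including the position of any hole. Let $\tau(p,p')$
record the sort and the behaviour of the automaton on $(p,p')$, $(p',p)$,
$(p,p)$ and $(p',p')$. This behaviour is a state for phrases and a map on states
for contexts. Then (a) and (c) hold. Within a fixed domain of $n$ nodes, a piece
is located by at most two nodes, which gives (b).
\end{proof}

\section{Open problems}\label{sec:open}

The main remaining problem is to find the precise growth rate for an automatic
order on a regular language. In the polynomial case, is $\wid(n)$ always of
order $n^\theta$ along suitable arithmetic progressions, with $\theta$ rational
and computable? Computable rational exponents are known to occur for max-plus
automata~\cite{cdz}, and the example of Section~\ref{sec:precise} suggests that
linear programming should play a part. In the exponential case, we do not know
whether the exponent can be computed to arbitrary precision.

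For trees, our dichotomy concerns antichains with a common domain. Does it hold
for all antichains of trees with at most $n$ nodes under a tree-automatic order?
Our proof does not apply, because a hole then has exponentially many possible
addresses.

Finally, one can ask for an automatic form of Dilworth's theorem. If an
automatic partial order on a regular language has finite width, is it always a
union of finitely many chains which are regular languages?

\end{document}
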